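\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sums of squares from Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sums of squares, Hankel determinant, elliptic function, Lambert series, Schur polynomial}
\subjclass{Primary: 11E25, Secondary: 15A15, 33E05}

\begin{abstract}
Milne's formulas for sums of $4m^2$ and $4m(m+1)$ squares are obtained together from one application of Liouville's theorem. If the last column of Milne's Hankel determinant is replaced by the generating functions of its rows, the result is a constant times a power of an elliptic function. Computing the constant at two points evaluates the determinant. The only theta function identity assumed is Gauss' product formula.
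\end{abstract}

\maketitle

\section{Introduction}

Let $\square_k(n)$ be the number of vectors $x\in\mathbb Z^k$ with $x_1^2+\dots+x_k^2=n$. Jacobi's four and eight squares theorems say that, for $n>0$,
\begin{equation}\label{jac}
\square_4(n)=8\sum_{kl=n}(-1)^{(k-1)(l-1)}k,\qquad
\square_8(n)=16\sum_{kl=n}(-1)^{k(l-1)}k^3,
\end{equation}
where $k$ and $l$ are positive integers. Milne \cite{m1,m2} discovered that these are the first members of two infinite families, for $4m^2$ and $4m(m+1)$ squares. In terms of generating functions, he expressed a power of $\sum_n q^{n^2}$ as an $m\times m$ Hankel determinant of Lambert series. Expanding the determinant gives a finite sum over the solutions of $k_1l_1+\dots+k_sl_s=n$ with $s\leq m$. The analogous identities for triangular numbers, conjectured by Kac and Wakimoto \cite{kw}, were proved by Milne and by Zagier \cite{z}.

We know of three kinds of proof of Milne's formulas; see the accounts in \cite{ck,r}. Milne starts from the Fourier series of certain Jacobi elliptic functions. He expands their formal Laplace transforms as continued fractions, building on work of Stieltjes and Rogers, and then applies Heilermann's theorem on Hankel determinants. Ono \cite{o} and Long and Yang \cite{ly} use modular forms, as does one of Zagier's proofs for triangular numbers. This approach is short once one has the transformation theory of theta functions and Eisenstein series. One must then either import the triangular number identities, as Ono does, or use the structure of the relevant spaces of modular forms. Finally, Rosengren \cite{r} obtains two multivariable pfaffian evaluations from determinants of Frobenius and Stickelberger. He expands them using Ramanujan's ${}_1\psi_1$ sum, and lets all variables tend to~$1$.

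Our aim is to show that one function of one complex variable suffices. The rows of Milne's determinant are initial Taylor coefficients of elliptic functions, with poles only at the translates of $\pi$. We put these functions into the last column. The new determinant vanishes at $0$ to an order $d$ that also bounds the order of its pole at $\pi$. It is therefore a constant multiple of the $d$-th power of an elliptic analogue of $\tan(z/2)$. At $0$ the constant is expressed by the $m\times m$ determinant, and at $\pi$ by the $(m-1)\times(m-1)$ determinant. Equating the two expressions proves the theorem.

The argument uses no modular transformations, continued fractions or pfaffians, and no differential equation or addition theorem for elliptic functions. It rests on Liouville's theorem and Gauss' product \eqref{gauss}. The two families are treated at once, and the numerical constants come out of the same step. Jacobi's formulas \eqref{jac} are not assumed; they appear as the case $m=1$.

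The ingredients are classical. Our generating functions are essentially those of Milne, who works with $\operatorname{sc}\operatorname{dn}$ and its square. Powers of elliptic functions also lie behind Rogers' derivation of his continued fractions \cite{ro} and the related orthogonal polynomials of Carlitz \cite{c}. The method of identifying a determinant of elliptic functions by its zeros and poles, and fixing the constant by induction on its size, goes back at least to Frobenius and Stickelberger \cite{fs}; for Hankel determinants of derivatives of elliptic functions, see also \cite{zh}. What appears to be new is that this method applies directly to Milne's determinants, after changing one column.

The determinant formulas are proved in \S\ref{hs}. In \S\ref{ss} we extract the coefficients, obtaining both Milne's Schur polynomial form and Rosengren's correlation function form of the result. That step is standard linear algebra, and we follow \cite[\S 4]{r}, supplying all proofs. The multivariable identities of \cite{r}, and the formula for $2m^2$ squares announced there, are neither used nor reproved.

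\section{Preliminaries}

\subsection{Generating functions}
We write
$$\square(q)=\sum_{n=-\infty}^\infty q^{n^2},\qquad\text{so that}\qquad
\square(q)^k=\sum_{n=0}^\infty\square_k(n)q^n.$$
The identities to be proved are between functions holomorphic in $|q|<1$, so we may fix $q$ with $0<q<1$. Put $p=-q$. Gauss' product formula \cite[Corollary~2.10]{a} is
\begin{equation}\label{gauss}
\square(q)=\prod_{k=1}^\infty\frac{1-p^k}{1+p^k}.
\end{equation}

\subsection{Tangent numbers}
As in \cite{r}, the numbers $t_1=1/2$, $t_2=1/4$, $t_3=1/2,\dots$ are given by
$$\tan\frac z2=\sum_{k=1}^\infty t_k\frac{z^{2k-1}}{(2k-1)!}.$$
We will also use the geometric series
\begin{equation}\label{geo}
\tan\frac z2=\ii\,\frac{1-e^{\ii z}}{1+e^{\ii z}}
=\ii+2\ii\sum_{k=1}^\infty(-1)^ke^{\ii kz},\qquad \Im z>0.
\end{equation}

\subsection{Theta functions}
Let $\omega=\pi-\ii\log q$, so that $e^{\ii\omega}=p$ and $\Im\omega>0$, and let $\Lambda$ be the lattice $2\pi\mathbb Z+\omega\mathbb Z$. The product
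$$\theta(x)=\prod_{k=0}^\infty(1-p^kx)(1-p^{k+1}/x)$$
is holomorphic for $x\neq0$ and vanishes only at the integer powers of $p$. Shifting the index shows that $\theta(px)=-\theta(x)/x$. Thus the meromorphic function
$$T(z)=\ii\,\frac{\theta(e^{\ii z})}{\theta(-e^{\ii z})}
=\tan\frac z2\,\prod_{k=1}^\infty
\frac{(1-p^ke^{\ii z})(1-p^ke^{-\ii z})}{(1+p^ke^{\ii z})(1+p^ke^{-\ii z})}$$
has no zeros outside $\Lambda$, and satisfies
\begin{equation}\label{tp}
T(z+\omega)=-T(z),\qquad T(z+\pi)=-1/T(z).
\end{equation}
By \eqref{gauss}, its expansion at the origin starts with
\begin{equation}\label{tz}
T(z)=az+O(z^2),\qquad a=\tfrac12\,\square(q)^2\neq0.
\end{equation}

\section{From elliptic functions to Hankel determinants}\label{hs}

Fix $\ep\in\{0,1\}$. The choice $\ep=0$ leads to $4m^2$ squares and $\ep=1$ to $4m(m+1)$ squares. Milne's determinants are
$$H_m=\det_{1\leq i,j\leq m}(c_{i+j-2}),\qquad H_0=1,$$
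where, for $r\geq0$,
\begin{equation}\label{cr}
c_r=t_{r+1+\ep}+\sum_{k=1}^\infty w_k(-k^2)^r,\qquad
w_k=\frac{4k^{1+2\ep}q^k}{1+(-1)^\ep(-q)^k}.
\end{equation}
We obtain a generating function for the entries by summing translates of the tangent. With $\sigma=(-1)^{\ep+1}$, let
$$F(z)=\tan\frac z2+\sum_{l=1}^\infty\sigma^l
\left(\tan\frac{z+l\omega}2+\tan\frac{z-l\omega}2\right).$$

\begin{lemma}\label{fl}
The function $F$ is meromorphic, odd and $2\pi$-periodic. Its poles lie in $\pi+\Lambda$, and $F(\pi+z)+2/z$ is holomorphic at $z=0$. Moreover,
\begin{gather}
\label{fp}F(z+\omega)=\sigma F(z)+2\ii\ep,\\
\label{ft}F^{(2r+1+2\ep)}(0)=c_r,\qquad r\geq0.
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{geo}, $\tan((z\pm l\omega)/2)=\pm\ii+O(q^l)$ as $l\to\infty$, locally uniformly in $z$. Hence the series converges, and the parity, the period $2\pi$ and the poles can be read off from its terms. If $F_L$ is the series truncated at $l=L$, then
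\begin{align*}
F_L(z+\omega)-\sigma F_L(z)
&=\sigma^L\left(\tan\frac{z+(L+1)\omega}2-\sigma\tan\frac{z-L\omega}2\right)\\
&=\sigma^L(1+\sigma)\ii+O(q^L),
\end{align*}
which gives \eqref{fp}. For $|\Im z|<\Im\omega$, applying \eqref{geo} at $l\omega\pm z$ gives
\begin{align*}
F(z)&=\tan\frac z2-4\sum_{k,l=1}^\infty\sigma^l(-1)^kp^{kl}\sin kz\\
&=\tan\frac z2+4(-1)^\ep\sum_{k=1}^\infty\frac{q^k\sin kz}{1+(-1)^\ep(-q)^k},
\end{align*}
with absolute and locally uniform convergence. Differentiating termwise yields \eqref{ft}.
\end{proof}

We can now prove the determinant form of Milne's formulas \cite[Theorems 5.3 and 5.5]{m2}, in the normalization of \cite[Corollary 3.6]{r}.

\begin{theorem}[Milne]\label{main}
For $m\geq1$ and $\ep\in\{0,1\}$,
$$H_m=h_m\,\square(q)^{4m(m+\ep)},\qquad\text{where}\qquad
h_m=\frac{\prod_{i=1}^{2m-1+\ep}i!}{2^{m(2m-1+2\ep)}}.$$
\end{theorem}

\begin{proof}
Put $d=2m-1+\ep$, so that $\sigma=(-1)^d$. For $1\leq i\leq m$, let
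\begin{equation}\label{fi}
f_i(z)=F^{(2i-2+\ep)}(z)-F^{(2i-2+\ep)}(0)
=\sum_{j=1}^\infty c_{i+j-2}\,\frac{z^{2j-1+\ep}}{(2j-1+\ep)!}.
\end{equation}
The expansion holds near $0$, by \eqref{ft} and since $F$ is odd. It follows from \eqref{fp} that $f_i(z+\omega)=\sigma f_i(z)$. Indeed, for $\ep=0$ the subtracted constant is zero, while for $\ep=1$ we have $\sigma=1$ and differentiation removes the term $2\ii$.

Replace the last column of $H_m$ by these functions:
$$W(z)=\det\begin{pmatrix}
c_0&\cdots&c_{m-2}&f_1(z)\\
c_1&\cdots&c_{m-1}&f_2(z)\\
\vdots&&\vdots&\vdots\\
c_{m-1}&\cdots&c_{2m-3}&f_m(z)
\end{pmatrix}.$$
(For $m=1$, this means $W=f_1$.) By \eqref{tp}, the quotient $W/T^d$ is $\Lambda$-periodic. Modulo $\Lambda$, it can have poles only at $0$ and $\pi$.

Near $0$, insert the series \eqref{fi} in the last column. The terms with $j<m$ are proportional to earlier columns, so
$$W(z)=H_m\frac{z^d}{d!}+O(z^{d+1}).$$
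At $\pi$, the function $f_i$ has a pole of order $2i-1+\ep$. The highest order, $d$, occurs only for $f_m$, whose cofactor is $H_{m-1}$. Differentiating $-2/z$ a total of $d-1$ times, we find
$$W(\pi+z)=H_{m-1}\frac{2(d-1)!}{(-z)^d}+O(z^{1-d}).$$
By \eqref{tp} and \eqref{tz}, $T(z)\sim az$ and $1/T(\pi+z)\sim-az$ as $z\to0$. Hence
$$\lim_{z\to0}\frac{W(z)}{T(z)^d}=\frac{H_m}{d!\,a^d},\qquad
\lim_{z\to\pi}\frac{W(z)}{T(z)^d}=2(d-1)!\,a^dH_{m-1}.$$
Both limits are finite, so $W/T^d$ is entire and doubly periodic. By Liouville's theorem it is constant, and the two limits are equal. That is,
\begin{equation}\label{rec}
H_m=\frac{d!\,(d-1)!}{2^{2d-1}}\,\square(q)^{4d}\,H_{m-1}.
\end{equation}
Since $H_0=1$ and $\sum_{j=1}^m(2j-1+\ep)=m(m+\ep)$, iterating \eqref{rec} completes the proof.
\end{proof}

\begin{remark}
The ratio $H_m/H_{m-1}$ is the squared norm of the monic orthogonal polynomial of degree $m-1$ for the moments $c_r$. Rosengren \cite[end of \S3]{r} deduced the values \eqref{rec} of these norms from Milne's formulas, and pointed out that computing them independently would reprove those formulas. The argument above is such a computation. Note that $W$ is the usual determinant expression for the orthogonal polynomial, with $x^{i-1}$ replaced by $f_i$.
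\end{remark}

\section{From Hankel determinants to sums of squares}\label{ss}

It remains to read off the coefficient of $q^n$ in Theorem \ref{main}.

\subsection{Minors of Hankel matrices}
Write $[m]=\{1,\dots,m\}$. For a set $I=\{i_1<\dots<i_s\}$ of positive integers, let
$$V_I(x_1,\dots,x_s)=\det_{1\leq u,v\leq s}\bigl(x_v^{i_u-1}\bigr).$$
In particular, $V_{[s]}$ is the Vandermonde product $\Delta(x_1,\dots,x_s)=\prod_{u<v}(x_v-x_u)$. Empty determinants equal $1$. We use integral notation for linear functionals on polynomials, and need the following case of Andr\'eief's identity.

\begin{lemma}\label{al}
If $\nu$ is a linear functional on polynomials and $|I|=|J|=s$, then
$$\frac1{s!}\int V_IV_J\,d\nu(x_1)\dotsm d\nu(x_s)
=\det_{i\in I,\,j\in J}\bigl(\nu(x^{i+j-2})\bigr).$$
\end{lemma}

\begin{proof}
Expanding both determinants turns the integral into
$$\sum_{\rho,\tau\in S_s}\sgn(\rho)\sgn(\tau)\prod_{v=1}^s
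\nu\bigl(x^{i_{\rho(v)}+j_{\tau(v)}-2}\bigr).$$
For each $\rho$, the sum over $\tau$ is the determinant on the right.
\end{proof}

\subsection{Correlation functions}
Define the functionals $\mu$ and $\lambda$ by
$$\mu(x^r)=t_{r+1+\ep},\qquad \lambda(f)=\sum_{k=1}^\infty w_kf(-k^2),$$
so that $c_r=(\mu+\lambda)(x^r)$. For $0\leq s\leq m$, introduce the symmetric polynomial
\begin{equation}\label{cf}
C_s^{m,\ep}(x_1,\dots,x_s)=
\frac{\int\Delta(x_1,\dots,x_m)^2\,d\mu(x_{s+1})\dotsm d\mu(x_m)}
{(m-s)!\,h_m\,\Delta(x_1,\dots,x_s)^2}.
\end{equation}
These are the correlation functions of \cite[\S4]{r}. The normalizations agree since, by the limit $q\to0$ of Theorem \ref{main}, $h_m$ is the Hankel determinant of $\mu$.

Apply Lemma \ref{al} with $I=J=[m]$ and $\nu=\mu+\lambda$. As $\Delta^2$ is symmetric, the $\binom ms$ terms containing $s$ factors $\lambda$ are equal, and Theorem \ref{main} becomes
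$$\square(q)^{4m(m+\ep)}=\sum_{s=0}^m\frac1{s!}\int
\Delta(x_1,\dots,x_s)^2\,C_s^{m,\ep}(x_1,\dots,x_s)\,
d\lambda(x_1)\dotsm d\lambda(x_s).$$
The term $s=0$ is independent of $q$. The other integrals are absolutely convergent sums over the points $x_i=-k_i^2$. The summand is symmetric and vanishes when two $k_i$ coincide, so ordering the $k_i$ cancels the factor $1/s!$. Inserting
$$w_k=4k^{1+2\ep}\sum_{l=1}^\infty(-1)^{(k-1+\ep)(l-1)}q^{kl}$$
and comparing coefficients, we obtain Rosengren's form of Milne's formulas \cite[Theorem~4.4]{r}.

\begin{corollary}\label{cc}
For $m,n\geq1$ and $\ep\in\{0,1\}$,
\begin{multline}\label{ce}
\square_{4m(m+\ep)}(n)=\sum_{s=1}^m4^s
\sum_{\substack{k_1l_1+\dots+k_sl_s=n\\k_1>\dots>k_s\geq1\\l_1,\dots,l_s\geq1}}
\,\prod_{i=1}^s(-1)^{(k_i-1+\ep)(l_i-1)}k_i^{1+2\ep}\\
\times\prod_{1\leq i<j\leq s}(k_i^2-k_j^2)^2\;C_s^{m,\ep}(-k_1^2,\dots,-k_s^2).
\end{multline}
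\end{corollary}

\subsection{Schur polynomials}
The $s$-element subsets of $[m]$ are the sets
$$I(\alpha)=\{\alpha_i+s+1-i;\ 1\leq i\leq s\},\qquad
m-s\geq\alpha_1\geq\dots\geq\alpha_s\geq0.$$
By definition, $s_\alpha=V_{I(\alpha)}/\Delta$ is the Schur polynomial. It is homogeneous of degree $|\alpha|=\sum_i\alpha_i$. In the Laplace expansion of $\Delta(x_1,\dots,x_m)$ along its first $s$ columns, the minor $V_{I(\alpha)}$ carries the sign $(-1)^{|\alpha|}$. Thus,
$$\frac{\Delta(x_1,\dots,x_m)}{\Delta(x_1,\dots,x_s)}
=\sum_\alpha s_\alpha(-x_1,\dots,-x_s)\,V_{[m]\setminus I(\alpha)}(x_{s+1},\dots,x_m).$$
We square this identity, insert it in \eqref{cf} and integrate each term by Lemma \ref{al}. This gives Milne's Schur polynomial formulas \cite[Theorems 7.1 and 7.2]{m2}, as stated in \cite[Corollary 4.5]{r}.

\begin{corollary}[Milne]\label{sc}
The identity \eqref{ce} holds with
\begin{multline*}
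C_s^{m,\ep}(-k_1^2,\dots,-k_s^2)
=\frac{2^{m(2m-1+2\ep)}}{\prod_{i=1}^{2m-1+\ep}i!}
\sum_{\substack{m-s\geq\alpha_1\geq\dots\geq\alpha_s\geq0\\
m-s\geq\beta_1\geq\dots\geq\beta_s\geq0}}
\ \det_{\substack{i\in[m]\setminus I(\alpha)\\ j\in[m]\setminus I(\beta)}}(t_{i+j-1+\ep})\\
\times s_\alpha(k_1^2,\dots,k_s^2)\,s_\beta(k_1^2,\dots,k_s^2).
\end{multline*}
\end{corollary}

For $m=1$ we have $C_1^{1,0}=2$ and $C_1^{1,1}=4$, and \eqref{ce} reduces to \eqref{jac}. For $m=2$ and $\ep=0$ we have $C_1^{2,0}(-k^2)=\frac83(1+k^2+k^4)$ and $C_2^{2,0}=\frac{16}3$, which gives the sixteen squares formula of \cite[Corollary 8.1]{m2}:
\begin{multline*}
\square_{16}(n)=\frac{32}3\sum_{kl=n}(-1)^{(k-1)(l-1)}(k+k^3+k^5)\\
+\frac{256}3\sum_{\substack{k_1l_1+k_2l_2=n\\k_1>k_2}}
(-1)^{(k_1-1)(l_1-1)+(k_2-1)(l_2-1)}k_1k_2(k_1^2-k_2^2)^2.
\end{multline*}

\end{document}
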